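\documentclass[11pt]{article}

\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{booktabs,tabularx,array}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dd}{\,d}
\newcommand{\Ep}{E_p}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}

\title{\bfseries Monotone Sobolev functions:\\
approximation by exact penalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of D.~Zhong's theorem that a continuous Lebesgue
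monotone function in $W^{1,p}$, $1<p<\infty$, on a bounded open subset of
$\R^n$ is a uniform and strong Sobolev limit of monotone
$C^{1,\alpha}_{\loc}$ functions with the same boundary values and no
larger $p$-Dirichlet energy. The energy drops strictly unless the function
is $p$-harmonic. Each approximant minimizes one explicit convex functional,
and its $p$-Laplacian is locally bounded. The auxiliary Riemannian metric,
the Lasry--Lions regularization, and the regularity theory of double
obstacle problems used in the original proof are not needed. In an
independent final section we reprove Zhong's planar smoothing theorem at
a $p$-harmonic critical point by a radial change of variables.
\end{abstract}

\section{Introduction}\label{sec1}

\subsection{Ntalampekos's questions and Zhong's answers}

This paper concerns the affirmative answers given by D.~Zhong~\cite{Z2026}
to two questions of D.~Ntalampekos~\cite[Questions~1.7 and~1.8]{N2020}.
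Both questions involve the following notion, which goes back to
Lebesgue~\cite{L1907}.

\begin{definition}\label{def1}
Let $\Omega\subset\R^n$ be open. A function $u\in C(\Omega)$ is
\emph{monotone} if every nonempty open $V\Subset\Omega$ satisfies
\[
 \max_{\overline V}u=\max_{\partial V}u
 \qquad\text{and}\qquad
 \min_{\overline V}u=\min_{\partial V}u .
\]
These identities are called the maximum and the minimum principle.
\end{definition}

Throughout, $1<p<\infty$ and $\Ep(v)=\int_\Omega|\nabla v|^p\dd x$.
Mollification can destroy monotonicity, so regular monotone approximants
must be produced in another way.
Ntalampekos~\cite[Theorem~1.6]{N2020} obtained $C^{1,\alpha}_{\loc}$
approximants in the plane from a study of level sets. His Question~1.8
asks, in part, for an analogue in higher dimensions. His Question~1.7
asks for smooth monotone approximation near a critical point of a planar
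$p$-harmonic function.

\subsection{Approximation in every dimension}

Our main purpose is a simpler proof of the following result.

\begin{maintheorem}[{Zhong~\cite[Theorem~1]{Z2026}}]\label{thm1}
For $n\ge2$ and $1<p<\infty$ there is $\alpha=\alpha(n,p)\in(0,1)$ with
the following property. If $\Omega\subset\R^n$ is any bounded open set and
$u\in C(\Omega)\cap W^{1,p}(\Omega)$ is monotone, then some sequence of
monotone functions $u_j\in W^{1,p}(\Omega)$ satisfies
\begin{enumerate}[label=\textup{(\Alph*)},leftmargin=2.8em]
\item $u_j\in C^{1,\alpha}_{\loc}(\Omega)$;
\item $u_j\to u$ uniformly on $\Omega$;
\item $u_j\to u$ in the norm of $W^{1,p}(\Omega)$;
\item $\Ep(u_j)\le\Ep(u)$, with strict inequality for all $j$ unless $u$
is $p$-harmonic;
\item $u_j-u\in W^{1,p}_0(\Omega)$.
\end{enumerate}
\end{maintheorem}

As in~\cite{Z2026}, the function $u$ may be unbounded, and nothing is
assumed about $\partial\Omega$.

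Zhong minimizes $\Ep$ between a lower obstacle obeying the maximum
principle and an upper obstacle obeying the minimum principle. Truncation
shows that the minimizer is monotone. The obstacles $u\pm\eps$ do not
yield a $C^1$ minimizer in general~\cite[Proposition~5.4]{Z2026}, and the
bulk of his proof is the construction of $C^{1,1}_{\loc}$ obstacles, to
which Lieberman's theorem~\cite{L1991} applies.

We keep this outline, but we never differentiate the obstacles. Our lower
obstacle is a supremum of radial caps, each with constant $p$-Laplacian,
and our upper obstacle is defined symmetrically. We enforce them by a
penalty that is Lipschitz in the unknown. Comparison with one cap at a
time shows that the minimizer stays between the obstacles, and the
Lipschitz bound on the penalty bounds its $p$-Laplacian. The table lists
what is replaced.

\begin{center}
\small
\renewcommand{\arraystretch}{1.15}
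\begin{tabularx}{\linewidth}{@{}>{\raggedright\arraybackslash}p{0.19\linewidth}>{\raggedright\arraybackslash}X>{\raggedright\arraybackslash}X@{}}
\toprule
Step & In~\cite{Z2026} & Here\\
\midrule
Behavior of $u$ near $\partial\Omega$
& A complete metric of bounded geometry, from M\"uller and
Nardmann~\cite{MN2015}
& The largest Euclidean balls on which $u$ oscillates by at most $\eps$\\
Obstacles
& Riemannian sup--inf convolution \cite{LL1986,AF2015}, with proofs of
$C^{1,1}$ regularity and of the maximum principle for both envelopes
& One supremum; only its measurability and its maximum principle are
used\\
Regularity
& Lieberman's double obstacle theorem~\cite{L1991}
& Interior regularity for $\Delta_pv\in L^\infty$ \cite{D1983,T1984}\\
\bottomrule
\end{tabularx}
\end{center}

Several ideas below are borrowed. The truncation step, the passage to the
limit, and the use of a gap around $u$ to lower the energy strictly come
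from~\cite[Section~5]{Z2026}. That a sup-convolution inherits the maximum
principle is observed in~\cite[Lemma~4.1]{Z2026}. Exactness of $L^1$
penalties is a known principle for obstacle problems; see Tran, Schaeffer,
Feldman, and Osher~\cite{TSFO2015} and Koch~\cite{K2021}. Our bound on
$\Delta_pv$ is of Lewy--Stampacchia type~\cite{LS1970}. Gigli and
Mosconi~\cite{GM2015} used such bounds, with Hopf--Lax envelopes as
obstacles, to construct functions of bounded Laplacian. Envelopes with a
power adapted to $p$ appear in Julin and Juutinen~\cite{JJ2012}. What we
add is the choice of caps with variable radii and of a matching weight in
the penalty, which makes regularization of the obstacles unnecessary.

\subsection{Smoothing a planar critical point}

The answer to Question~1.7 also has a short proof. Here $\|f\|_{C^1}$
denotes $\sup|f|+\sup|\nabla f|$.

\begin{maintheorem}[{Zhong~\cite[Theorem~2]{Z2026}}]\label{thm2}
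Suppose that $u$ is $p$-harmonic in a domain $V\subset\R^2$ and that
$\nabla u$ vanishes exactly at one point $x_0$. Given $\eta>0$ and a
neighborhood $O\subset V$ of $x_0$, there is
$\widetilde u\in C^\infty(V)$ without local extrema such that
$\widetilde u-u$ is compactly supported in $O$ and
\[
 \|\widetilde u-u\|_{C^1(V)}+\|\widetilde u-u\|_{W^{1,p}(V)}<\eta .
\]
\end{maintheorem}

The original proof solves regularized Dirichlet problems and uses a
compactness theorem for quasiregular mappings. We compose $u$ with a
homeomorphism that is flat at $x_0$, a familiar device for smoothing
corners. This does not give the resolution into saddles
of~\cite[Theorem~3]{Z2026}, and we do not treat Theorems~3--6 of that
paper.

\subsection{Organization of the proof}

Section~\ref{sec2} states the classical facts that we use.
Sections~\ref{sec3} and~\ref{sec4} contain the whole proof of
Theorem~\ref{thm1}. Section~\ref{sec5}, which is independent of those two
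sections, proves Theorem~\ref{thm2}.

\section{The energy and interior regularity}\label{sec2}

Put $A(\xi)=|\xi|^{p-2}\xi$, with $A(0)=0$, and let
$\Delta_pv=\diver A(\nabla v)$ in the sense of distributions. A continuous
$v\in W^{1,p}_{\loc}$ is \emph{$p$-harmonic} if $\Delta_pv=0$. Since $A$
is the gradient of the convex function $|\xi|^p/p$, we have
\begin{gather}
 \tfrac1p|\xi|^p-\tfrac1p|\zeta|^p\le A(\xi)\cdot(\xi-\zeta)
 \qquad(\xi,\zeta\in\R^n),\label{eq1}\\
 \frac{d}{dt}\Big|_{t=0}\tfrac1p\Ep(v+t\varphi)
 =\int_\Omega A(\nabla v)\cdot\nabla\varphi\dd x
 \qquad(\varphi\in C_c^\infty(\Omega)).\label{eq2}
\end{gather}
Apart from textbook facts on Sobolev spaces~\cite{B2011,GT2001}, the proof
of Theorem~\ref{thm1} quotes one result.

\begin{theorem}[DiBenedetto~\cite{D1983}, Tolksdorf~\cite{T1984}]\label{thm3}
There is $\alpha=\alpha(n,p)\in(0,1)$ such that, for every ball
$B\subset\R^n$, each $v\in W^{1,p}(B)\cap L^\infty(B)$ with
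$\Delta_pv\in L^\infty(B)$ has a representative in
$C^{1,\alpha}_{\loc}(B)$. Its $C^{1,\alpha}$ norm on a ball $B'\Subset B$
is bounded in terms of $n$, $p$, $B$, $B'$, $\|v\|_\infty$, and
$\|\Delta_pv\|_\infty$.
\end{theorem}

The exponent does not depend on $B$ or on the two norms: after a change of
scale and division of $v$ by a large constant, $B$ is the unit ball and
both norms are at most one.

\begin{remark}\label{rem1}
An input of this kind cannot be avoided. If $u$ is $p$-harmonic, then (D),
(E), and strict convexity force $u_j=u$. Theorem~\ref{thm1} therefore
implies the $C^{1,\alpha}_{\loc}$ regularity of $p$-harmonic functions.
\end{remark}

\section{Obstacles made of radial caps}\label{sec3}

Let $\Omega$ and $u$ be as in Theorem~\ref{thm1}, fix $\eps>0$, and put
$q=p/(p-1)$. For $y\in\Omega$, let $B_y=B(y,\rho(y))$ be the largest open
ball centered at $y$ that lies in $\Omega$ and on which the oscillation of
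$u$ is at most $\eps$. Then $0<\rho(y)<\infty$. If $x\in B_y$, then
$B(x,\rho(y)-|x-y|)\subset B_y$, so $\rho(x)\ge\rho(y)-|x-y|$. This
inequality is trivial for the other $x\in\Omega$. Hence $\rho$ is
$1$-Lipschitz.

Define the $C^1$ functions
\[
 \psi_y(x)=3\eps\left(\frac{|x-y|}{\rho(y)}\right)^{q},
 \qquad \ell_y(x)=u(y)-2\eps-\psi_y(x).
\]
We call $\ell_y$ a cap. Since $(q-1)(p-1)=1$, the field
$A(\nabla\psi_y)=(3q\eps)^{p-1}\rho(y)^{-p}(x-y)$ is affine in $x$, and
$\Delta_p\psi_y$ is the constant
\[
 c_y=n(3q\eps)^{p-1}\rho(y)^{-p}.
\]
Set $\lambda(x)=2^pc_x$, a positive continuous function on $\Omega$. On
$B_y$ we have $\rho<2\rho(y)$ and $u(y)\le u+\eps$, and therefore
\begin{equation}\label{eq3}
 \lambda>c_y
 \quad\text{and}\quad
 \ell_y\le u-\eps-\psi_y
 \qquad\text{on }B_y .
\end{equation}
The obstacles are
\[
 L(x)=\sup_{y:\,x\in B_y}\bigl(u(y)-2\eps-\psi_y(x)\bigr),
 \qquad
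 R(x)=\inf_{y:\,x\in B_y}\bigl(u(y)+2\eps+\psi_y(x)\bigr).
\]
Replacing $u$ by $-u$ leaves $\rho$, $\psi_y$, and $\lambda$ unchanged and
turns $(L,R)$ into $(-R,-L)$. The words ``by symmetry'' will refer to this
substitution.

\begin{lemma}\label{lem1}
The functions $L$ and $R$ are measurable, and
\begin{equation}\label{eq4}
 u-2\eps\le L\le u-\eps,\qquad u+\eps\le R\le u+2\eps .
\end{equation}
If $V\Subset\Omega$ is nonempty and open and $L\le m$ on $\partial V$ for
a constant $m$, then $L\le m$ on $V$.
\end{lemma}

\begin{proof}
The set $\{L>t\}=\bigcup_y\bigl(B_y\cap\{\ell_y>t\}\bigr)$ is open. The
choice $y=x$ gives the lower bound for $L(x)$, and \eqref{eq3} gives the
upper bound. The assertions about $R$ follow by symmetry.

Suppose that $L\le m$ on $\partial V$, and let $x\in V\cap B_y$. If
$y\in V$, the maximum principle for $u$ and \eqref{eq4} give
\[
 \ell_y(x)\le u(y)-2\eps\le\max_{\partial V}u-2\eps\le m .
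\]
If $y\notin V$, the segment from $x$ to $y$ contains a point
$z\in\partial V$. Then $z\in B_y$ and $|z-y|\le|x-y|$, so
$\ell_y(x)\le\ell_y(z)\le L(z)\le m$. Now take the supremum over $y$.
\end{proof}

\section{Monotone minimization with an exact penalty}\label{sec4}

With the notation of Section~\ref{sec3}, consider
\[
 J(w)=\frac1p\Ep(w)
 +\int_\Omega\lambda(x)\,\dist\bigl(w(x),[L(x),R(x)]\bigr)\dd x
 \in[0,\infty]
\]
on the class
\[
 \mathcal K=\{w\in u+W^{1,p}_0(\Omega):|w-u|\le3\eps\ \text{a.e.}\}.
\]
We have $u\in\mathcal K$ and $J(u)=\Ep(u)/p<\infty$. A minimizing sequence
is bounded in $W^{1,p}(\Omega)$, so a subsequence converges weakly and
almost everywhere to some $v\in\mathcal K$. By weak lower semicontinuity
of $\Ep$ and Fatou's lemma, $v$ minimizes $J$ on $\mathcal K$.

\begin{proposition}\label{prop1}
The minimizer $v$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
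\item $L\le v\le R$ almost everywhere, and $\Ep(v)\le\Ep(w)$ for every
$w\in u+W^{1,p}_0(\Omega)$ with $L\le w\le R$ almost everywhere.
\item $|\Delta_pv|\le\lambda$, and $v$ has a representative in
$C^{1,\alpha}_{\loc}(\Omega)$, with $\alpha$ as in Theorem~\ref{thm3}.
\item This representative is monotone.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Fix $y\in\Omega$. Let $\phi=(\ell_y-v)_+$ on $B_y$ and $\phi=0$
elsewhere. By \eqref{eq3} and $v\ge u-3\eps$, we have
$\ell_y-v\le2\eps-\psi_y$ a.e.\ on $B_y$. Thus $\phi$ vanishes a.e.\
outside the compact subset $\{\psi_y\le2\eps\}$ of $B_y$, and
$\phi\in W^{1,p}_0(\Omega)$. Where $\phi>0$,
\[
 v<v+\phi=\ell_y\le L .
\]
Hence $v+\phi\in\mathcal K$, and adding $\phi$ to $v$ lowers the distance
to $[L,R]$ by exactly $\phi$. Apply \eqref{eq1} on $\{\phi>0\}$ with
$\xi=\nabla\ell_y=-\nabla\psi_y$ and $\zeta=\nabla v$, and integrate by
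parts:
\[
 0\le J(v+\phi)-J(v)
 \le-\int_{B_y}A(\nabla\psi_y)\cdot\nabla\phi\dd x
     -\int_{B_y}\lambda\phi\dd x
 =\int_{B_y}(c_y-\lambda)\phi\dd x .
\]
Since $\lambda>c_y$ on $B_y$, we get $\phi=0$, that is, $v\ge\ell_y$ a.e.\
on $B_y$. As $\ell_y$ is continuous and $B_y$ is open, this inequality
holds at every Lebesgue point of $v$ in $B_y$. Taking the supremum over
$y$ gives $v\ge L$ at every Lebesgue point of $v$, and $v\le R$ there by
symmetry. Finally, each $w$ as in (i) lies in $\mathcal K$ by \eqref{eq4}
and has zero penalty, so $\Ep(v)\le pJ(v)\le pJ(w)=\Ep(w)$.

(ii) By (i) and \eqref{eq4}, $|v-u|\le2\eps$. So for
$\varphi\in C_c^\infty(\Omega)$ and small $|t|$, the function $v+t\varphi$
lies in $\mathcal K$, and its distance to $[L,R]$ is at most $|t\varphi|$.
Therefore
\[
 \tfrac1p\Ep(v)\le J(v+t\varphi)
 \le\tfrac1p\Ep(v+t\varphi)+|t|\int_\Omega\lambda|\varphi|\dd x .
\]
Letting $t\to0$ from both sides and using \eqref{eq2}, we obtain
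\[
 \left|\int_\Omega A(\nabla v)\cdot\nabla\varphi\dd x\right|
 \le\int_\Omega\lambda|\varphi|\dd x .
\]
By the duality of $L^1$ and $L^\infty$, the distribution $\Delta_pv$ is a
function with $|\Delta_pv|\le\lambda$. Both $v$ and $\lambda$ are bounded
on each ball $B\Subset\Omega$, so Theorem~\ref{thm3} applies. We pass to
the continuous representative. Every point is then a Lebesgue point, and
$L\le v\le R$ holds everywhere.

(iii) Let $V\Subset\Omega$ be nonempty and open, and let
$m>\max_{\partial V}v$. Then $L\le m$ on $\partial V$, hence on $V$ by
Lemma~\ref{lem1}. Let $\phi=(v-m)_+$ on $V$ and $\phi=0$ elsewhere. This
function has compact support in $V$, so $\phi\in W^{1,p}_0(\Omega)$. On
$V$ we have $v-\phi=\min\{v,m\}$, which lies between $L$ and $R$. By (i),
\[
 \Ep(v)\le\Ep(v-\phi)=\Ep(v)-\Ep(\phi).
\]
Thus $\nabla\phi=0$, and $\phi=0$ by Poincar\'e's inequality. So $v\le m$
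on $V$, which proves the maximum principle. The minimum principle follows
by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $u_j$ be the function $v$ obtained for $\eps=1/j$. It is monotone and
satisfies (A) and (E). By \eqref{eq4}, $|u_j-u|\le2/j$, which is (B).

Taking $w=u$ in Proposition~\ref{prop1}(i) gives $\Ep(u_j)\le\Ep(u)$. If
$u$ is not $p$-harmonic, then \eqref{eq2} provides
$\varphi\in C_c^\infty(\Omega)$ with $\Ep(u+t\varphi)<\Ep(u)$ for all
small $t>0$. When also $t\|\varphi\|_\infty\le\eps$, the function
$w=u+t\varphi$ lies between $L$ and $R$ by \eqref{eq4}. Hence
$\Ep(u_j)\le\Ep(w)<\Ep(u)$, and (D) is proved.

Since $\Omega$ is bounded, (B) gives $u_j\to u$ in $L^p$. Together with
(D), this gives $\nabla u_j\rightharpoonup\nabla u$ weakly in $L^p$ and
$\limsup_j\|\nabla u_j\|_p\le\|\nabla u\|_p$. In a uniformly convex space
these two facts imply norm convergence. This proves (C).
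\end{proof}

\section{Flattening a planar critical point}\label{sec5}

Let $u$ be as in Theorem~\ref{thm2}. We may assume that $x_0=0$ and
$u(0)=0$. We use three classical properties: $u$ is smooth where
$\nabla u\ne0$ \cite{GT2001,T1984}; it obeys the strong maximum and
minimum principles~\cite{HKM1993}; and its complex gradient
$F=\partial_1u-i\,\partial_2u$ is quasiregular~\cite{BI1987,M1988}. The
following estimate is much cruder than the description of $u$ near a
critical point obtained by Iwaniec and Manfredi~\cite{IM1989}, and we
prove it directly.

\begin{lemma}\label{lem2}
There are $r_0>0$ and constants $C_k$ such that
$|D^ku(x)|\le C_k|x|^{1-k}$ for all $k\ge0$ and $0<|x|<r_0$.
\end{lemma}

\begin{proof}
By the Sto\"ilow factorization~\cite{AIM2009}, near the origin
$F=G\circ\chi$, where $G$ is holomorphic and $\chi$ is quasiconformal with
$\chi(0)=0$. The zero of $G$ at the origin is isolated, so $|F|$ is
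comparable near $0$ to $|\chi|^m$ for some integer $m\ge1$. Quasiconformal
maps are locally quasisymmetric~\cite{AIM2009}; in particular,
$|\chi(x)|\le C|\chi(y)|$ whenever $|x|\le4|y|$ and $|y|$ is small. For
such $x$ and $y$ we get $|\nabla u(x)|\le C'|\nabla u(y)|$.

For small $s>0$, put $M_s=\max_{|x|\le2s}|\nabla u(x)|\in(0,1]$ and
$u_s(z)=u(sz)/(sM_s)$. Then $u_s$ is $p$-harmonic in $B(0,2)$ and
$|u_s|\le2$ there. On the annulus $1/2<|z|<2$ we have
$1/C'\le|\nabla u_s|\le1$ and
\[
 \Delta u_s+(p-2)\,
 \frac{\langle D^2u_s\nabla u_s,\nabla u_s\rangle}{|\nabla u_s|^2}=0 .
\]
This equation is uniformly elliptic, and its coefficients are smooth
functions of $\nabla u_s$, which ranges in a fixed compact subset of
$\R^2\setminus\{0\}$. By Theorem~\ref{thm3}, their local H\"older norms are
bounded independently of $s$. Repeated use of the interior Schauder
estimates~\cite[Chapter~6]{GT2001} gives $|D^ku_s|\le C_k$ on $|z|=1$,
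with $C_k$ independent of $s$. Scaling back with $s=|x|$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Fix a smooth nondecreasing $\theta:[0,\infty)\to[0,1]$ with
$\theta(t)=e^{-1/t}$ for small $t>0$ and $\theta(t)=1$ for $t\ge1$. For
$r>0$ with $\overline{B(0,r)}\subset O$, set
\[
 h(x)=\theta(|x|/r)\,x,\qquad \widetilde u=u\circ h .
\]
The map $h$ is a homeomorphism of $V$ that fixes $0$ and every point
outside $B(0,r)$. Since $u$ is constant on no open set, it has no local
extrema, and hence neither does $\widetilde u$.

Away from the origin $\widetilde u$ is smooth. Near the origin
$h(x)=e^{-r/|x|}x$, so $|D^jh(x)|\le C_{j,r}|h(x)|\,|x|^{-2j}$. By the
chain rule, each term of $D^k\widetilde u$ is a product of $(D^iu)\circ h$
with $i$ derivatives of $h$ whose orders add up to $k$.
Lemma~\ref{lem2} therefore gives
\[
 |D^k\widetilde u(x)|\le C_{k,r}\,|h(x)|\,|x|^{-2k}\longrightarrow0
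 \qquad(x\to0)
\]
for every $k$. Hence $\widetilde u\in C^\infty(V)$.

Finally, $|Dh|\le1+\sup|\theta'|$. The difference $\widetilde u-u$ is
supported in $\overline{B(0,r)}$, and its gradient is bounded by
$(2+\sup|\theta'|)\max_{|x|\le r}|\nabla u(x)|$. This bound tends to zero
with $r$, and so do the $C^1$ and $W^{1,p}$ norms of the difference.
\end{proof}

\end{document}
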